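# Optimal Bounds on the Electromagnetic Polarizabilities of the Nucleons from their Charge Radii in the Diquark Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Liebl and Goldstein computed the polarizabilities and charge radii of the nucleons in the diquark model for three potentials. We treat all attractive potentials with $\nabla^2V\ge0$ and sum over all electric dipole excitations. For each such potential we prove that the ground-state dipole polarizability, per unit squared charge, lies between $\frac49\mu\langle r^2\rangle^2$ and $\frac12\mu\langle r^2\rangle^2$, where $\mu$ is the reduced mass. The lower limit is Kirkwood's. The upper limit is the new result, and only the Coulomb potential attains it. At given masses, mixing and radii, the shape of the potential therefore affects the electric polarizabilities by less than $\pm6\%$. For point constituents with the measured radii we show, under mild conditions on the parameters, that $\bar\alpha_n+\bar\beta_n>17$, in conflict with the Baldin sum rule. With a constituent radius of $0.42$ fm, one fitted set of masses and mixing gives both charge radii together with $\bar\alpha_p=10.9$–$12.2$, $\bar\alpha_n=11.1$–$12.9$, $\bar\beta_p\simeq2.5$ and $\bar\beta_n\simeq3.7$ for every shape of potential in the class. Polarizabilities are in units of $10^{-4}\,\mathrm{fm}^3$.

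---

The present experimental averages for the nucleon polarizabilities are $\bar\alpha_p=11.5\pm0.4$, $\bar\beta_p=2.31\pm0.29$, $\bar\alpha_n=11.8\pm1.1$ and $\bar\beta_n=3.7\pm1.2$, and the Baldin sum rule gives $\bar\alpha_n+\bar\beta_n=15.2\pm0.4$ (all as quoted in [1]). The charge radii are $\langle r^2\rangle_p=0.707\,\mathrm{fm}^2$ and $\langle r^2\rangle_n=-0.1155\pm0.0017\,\mathrm{fm}^2$ [2]. Dispersion relations [1] and chiral perturbation theory [3] now describe the polarizabilities well. Results in constituent models have remained tied to particular interactions. Liebl and Goldstein [4] solved the diquark model numerically for three potentials and kept two P-wave levels. Kruglov [5] studied a quark and a diquark joined by a string. Biasioli, Traini and Leonardi [6] bounded the polarizabilities of three-quark models by sum rules, with upper limits that require information on the excited states.

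The underlying question is how far the size of a bound state fixes its polarizability. Let $K$ be the ratio of the polarizability to Kirkwood's lower bound [7], so that $K\ge1$. Szabó et al. [8] found $K$ close to 1 in several soluble systems, including $K=1$ for the oscillator and $K=9/8$ for hydrogen. The best upper limit free of spectral input that we know of comes from Chen and Klartag [9]. They proved $\sum_i\|x_i\|_{H^{-1}}^2\le2n$ for isotropic log-concave measures on $\mathbb R^n$, which amounts to $K\le2$ for a spherical log-concave ground state.

Here we prove the optimal limit $K\le9/8$ for attractive potentials with nonnegative Laplacian, and use it to free the calculation of [4] from the choice of potential. In that model the nucleon is

$$
|N\rangle=\sqrt{w_t}\,|t\rangle\psi_t+\sqrt{w_s}\,|s\rangle\psi_s,\qquad w_t=\frac{a^2}{1+a^2},\quad w_s=\frac1{1+a^2}. \tag{1}
$$

The channels $j=t,s$ contain a quark of mass $m$ and a diquark of mass $m_j$, with diquark spin 0 and 1 respectively. The value $a=1$ is the SU(6) limit. In the proton the quark is $u$ in channel $t$. In channel $s$ it is $d$ with probability $\frac23$ and $u$ with probability $\frac13$. For the neutron, $u$ and $d$ are exchanged. The function $\psi_j$ is the ground state of $p^2/2\mu_j+V(r)$, and we write

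$$
x_j=\frac m{m+m_j},\qquad y_j=1-x_j,\qquad \mu_j=my_j,\qquad R_j=\langle\psi_j|r^2|\psi_j\rangle .
$$

As in [4], the mixing $a$ is an input, and excitation energies in each channel are counted from the ground level of that channel.

We call a nonconstant potential $V\in C^1(0,\infty)$ *admissible* if

$$
r^2V'(r)\ \text{is nonnegative and nondecreasing,} \tag{2}
$$

that is, if the force is attractive and $\nabla^2V\ge0$. The logarithmic and the linear plus Coulomb potentials of [4] clearly qualify. So does the Richardson potential [10]. With $s=\Lambda r$, it is a positive multiple of $s-f(s)/s$, where

$$
f(s)=1-4\int_1^\infty\frac{dq}{q}\,\frac{e^{-qs}}{\ln^2(q^2-1)+\pi^2},\qquad f(0)=0 .
$$

Here $r^2V'\propto s^2+f-sf'$ vanishes at the origin and has derivative $s(2-f'')>0$.

For a nucleon of mass $M$ and charge $Q$, the polarizabilities are [4,6]

$$
\bar\alpha=\frac{\alpha Q}{3M}\langle r^2\rangle_N+2\alpha\sum_{n\ne0}\frac{|\langle n|D_z|0\rangle|^2}{E_n-E_0}, \tag{3}
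$$

$$
\bar\beta=\beta_\Delta-\frac\alpha6\Big\langle\sum_i\frac{e_i^2r_i^2}{m_i}\Big\rangle-\frac{\alpha}{2M}\langle\mathbf D^2\rangle . \tag{4}
$$

Here $\alpha$ is the fine structure constant, $\mathbf D$ is the dipole operator, and $\beta_\Delta$ is the paramagnetic contribution of the $\Delta(1232)$.

The quark, of charge $e_q$, sits at $y_j\mathbf r$ and the diquark at $-x_j\mathbf r$. Hence $\mathbf D=(e_q-Qx_j)\mathbf r$. This operator does not connect the channels, and the flavour sum in (3) can be done by closure. In channels $t$ and $s$ the mean of $(e_q-Qx_j)^2$ is $(\frac23-x_t)^2$ and $\frac29+x_s^2$ for the proton, and $\frac19$ and $\frac13$ for the neutron. The remaining spatial sum, including any continuum, defines the Kirkwood ratio $K_j$:

$$
\sum_{n\neq0}\frac{|\langle n|z|\psi_j\rangle|^2}{E_{n,j}-E_{0,j}}=\frac29K_j\mu_jR_j^2 . \tag{5}
$$

With $\kappa_t=1$ and $\kappa_s=3$, the electric polarizabilities are exactly

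$$
\bar\alpha_p=\frac{\alpha\langle r^2\rangle_p}{3M}+\frac{4\alpha}9\Big[w_t\big(\tfrac23-x_t\big)^2K_t\mu_tR_t^2+w_s\big(\tfrac29+x_s^2\big)K_s\mu_sR_s^2\Big], \tag{6}
$$

$$
\bar\alpha_n=\frac{4\alpha}{81}\sum_jw_j\kappa_jK_j\mu_jR_j^2 . \tag{7}
$$

The magnetic ones are

$$
\begin{aligned}
\bar\beta_p=\beta_\Delta&-\frac{\alpha}{54m}\Big[w_tR_t\Big(\frac{x_t^3}{y_t}+4y_t^2\Big)+w_sR_s\Big(\frac{11x_s^3}{y_s}+2y_s^2\Big)\Big]\\
&-\frac\alpha{2M}\Big[w_tR_t\big(\tfrac23-x_t\big)^2+w_sR_s\big(\tfrac29+x_s^2\big)\Big],
\end{aligned} \tag{8}
$$

$$
\bar\beta_n=\beta_\Delta-\sum_jw_j\kappa_jR_j\Big[\frac\alpha{54m}\Big(\frac{x_j^3}{y_j}+y_j^2\Big)+\frac\alpha{18M}\Big]. \tag{9}
$$

From [4] we take, for a diquark gyromagnetic ratio $g$,

$$
\beta_\Delta=\frac{2\alpha\,(2+3a+\gamma)^2}{81(M_\Delta-M)(1+a^2)m^2},\qquad \gamma=\frac{gm}{m_s}. \tag{10}
$$

We allow the constituents a common charge radius $r_q$, a familiar device in quark models [11], and neglect their intrinsic polarizabilities. Reference [4] has $r_q=0$. Then

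$$
\langle r^2\rangle_p=\tfrac13w_tR_t(x_t^2+2y_t^2)+w_sR_sx_s^2+r_q^2, \tag{11}
$$

$$
\langle r^2\rangle_n=\tfrac13w_tR_t(x_t^2-y_t^2)+\tfrac13w_sR_s(y_s^2-x_s^2). \tag{12}
$$

Equations (8), (9) and (11) agree with [4] at $r_q=0$, while the last term of (12) is printed there with the opposite sign. The electric formulas differ more substantially. The two spin-flavour combinations used there as intermediate states are not orthogonal when $a\ne1$. In $\bar\alpha_p$ they give the scalar channel the weight $2w_t^2$ in place of $w_t$, which is too large by a factor $1.72$ at $a=2.5$. They also omit the isospin-$\frac32$ states, which supply the term $\frac29$ in (6).

At given radii, the shape of the potential now enters only through $K_t$ and $K_s$. Our main result is that *every admissible potential satisfies*

$$
\boxed{\,1\le K\le\tfrac98\,} \tag{13}
$$

*with $K=1$ only for the oscillator and $K=\frac98$ only for the Coulomb potential, up to an additive constant.* The proof first derives some properties of the ground state. It then bounds $K$ by the variance of a single auxiliary function, and finally bounds that variance.

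We drop the channel index and set $2\mu=1$. An admissible potential is at most Coulomb-singular at the origin and at least Coulomb-attractive at infinity. It therefore has an isolated ground level $E$, with a positive, continuous, radial eigenfunction $\psi$. Put $\rho=\psi^2$ and $W=-\psi'/\psi$, and normalize so that averages are $\langle F\rangle=\int_0^\infty r^2\rho F\,dr$. The Schrödinger equation reads

$$
-r^2\psi'(r)=\int_0^rs^2\,(E-V)\,\psi\,ds,\qquad W'=W^2-\frac{2W}r+E-V. \tag{14}
$$

In particular $W$ is bounded near the origin. We claim that for $r>0$

$$
W>0,\qquad W'\ge0,\qquad rW'-W\le rW^2. \tag{15}
$$

If the integral in (14) were nonpositive at some $r$, then $V(r)\ge E$, and the integral would remain nonpositive for all larger $r$. Then $\psi$ could not be normalized. This proves $W>0$.

The second inequality is the log-concavity found by Baumgartner, Grosse and Martin [12]. We include a short proof. By (14), $Y=r^2\rho W'$ vanishes at the origin and obeys $Y'=\rho\,(2W-r^2V')$. Consider a maximal interval on which $Y<0$. There $2W-r^2V'$ decreases, by (2). It must become negative, because $Y$ vanishes at the left end. From then on $Y$ decreases, so the interval is unbounded and $W'\le-\epsilon/(r^2\rho)$ at large $r$ for some $\epsilon>0$. Since $r^2\rho$ is integrable, its reciprocal is not. Thus $W\to-\infty$, a contradiction.

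By (14), the third inequality is equivalent to $r(E-V)\le3W$. This is trivial where $V\ge E$. Elsewhere $(E-V)\psi$ is positive and decreasing on $(0,r]$, so the integral in (14) is at least $\frac13r^3(E-V(r))\psi(r)$. This proves (15).

The auxiliary function is

$$
\tau(r)=\frac1{\rho(r)}\int_r^\infty s\rho(s)\,ds>0 .
$$

In probability theory it is called a Stein kernel, and such kernels are used to bound quantities like (5) in [9,13]. For any differentiable function $P$,

$$
\tau'=2W\tau-r,\qquad(\rho\tau P)'=\rho\,(\tau P'-rP). \tag{16}
$$

Because $W$ is nondecreasing, $\rho(s)\le\rho(r)e^{-2W(r)(s-r)}$ for $s\ge r$. Therefore

$$
\tau\le\frac r{2W}+\frac1{4W^2}, \tag{17}
$$

with equality only if $W$ is constant beyond $r$. So $\rho$ decays at least exponentially and $\tau$ grows at most linearly, which justifies the partial integrations below.

Define $c(r)>0$ by $\tau=cr+c^2$. Then (17) says $2Wc\le1$, and (16) gives $\tau'\le\tau/c-r=c$. Since also $\tau'=c+(r+2c)c'$, we find

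$$
c'(r)\le0. \tag{18}
$$

The third inequality of (15) gives

$$
-\Big(\frac{r\rho}{3W}\Big)'=\rho\Big(\frac{2r}3+\frac{rW'-W}{3W^2}\Big)\le r\rho .
$$

Integrating from $r$ to infinity yields $\tau\ge r/(3W)$, and hence by (16)

$$
\tau'\ge-\frac r3 . \tag{19}
$$

We next bound $K$ in terms of $\tau$. Let $\sigma^2=\frac13\langle r^2\rangle$, so that the sum (5) equals $K\sigma^4$. By the Hylleraas variational principle, this sum is the supremum of $2\langle\chi|z|\psi\rangle-\langle\chi|H-E|\chi\rangle$ over P-waves $\chi=z\phi(r)\psi$. It suffices to take $\phi$ smooth and constant at large $r$. Using $\langle\chi|H-E|\chi\rangle=\langle|\nabla(z\phi)|^2\rangle$ and averaging over angles, we get

$$
3K\sigma^4=\sup_\phi\Big\langle2r^2\phi-\tfrac13\Theta^2-\tfrac23r^2\phi'^2\Big\rangle,\qquad\Theta=3\phi+r\phi'. \tag{20}
$$

The choice $\phi=\sigma^2$ gives Kirkwood's bound $K\ge1$. This choice is the maximizer exactly when $\sigma^2(H-E)z\psi=z\psi$, that is, when $2W=r/\sigma^2$. This is the oscillator.

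For the upper bound we need the inequality

$$
\operatorname{Var}\Theta\le4\langle r^2\phi'^2\rangle . \tag{21}
$$

By (15) there is a unique point $b$ with $bW(b)=2$. Neither side of (21) changes if a constant is added to $\phi$, so in proving it we may write $\phi=(r-b)\eta$. Then

$$
\phi'^2=(r-b)^2\eta'^2+\big((r-b)\eta^2\big)'.
$$

Dropping the first term and integrating the second by parts gives

$$
\langle r^2\phi'^2\rangle\ge\Big\langle2rW\Big(r-\frac2W\Big)(r-b)\eta^2\Big\rangle\ge\langle2rW\phi^2\rangle .
$$

The last step uses $(b-2/W)(r-b)\ge0$, which holds because $W$ is nondecreasing. Another partial integration gives $\langle\Theta^2\rangle=\langle r^2\phi'^2\rangle+3\langle2rW\phi^2\rangle$, and (21) follows.

Taking $P=r^3\phi$ in (16) shows that $\langle r^2\phi\rangle=\langle\tau\Theta\rangle$, and in particular $\langle\tau\rangle=\sigma^2$. By (21), the average in (20) is therefore at most

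$$
\Big[2\sigma^2\langle\Theta\rangle-\tfrac13\langle\Theta\rangle^2\Big]+\Big[2\operatorname{Cov}(\tau,\Theta)-\tfrac12\operatorname{Var}\Theta\Big]\le3\sigma^4+2\operatorname{Var}\tau .
$$

Thus $K\le1+\frac23\operatorname{Var}\tau/\sigma^4$, and (13) will follow from

$$
\langle\tau^2\rangle\le\tfrac{19}{16}\,\sigma^4 . \tag{22}
$$

To prove (22), introduce the decreasing convex function

$$
u(r)=\frac{11}2-r+\frac9{r+1}+\frac9{2(r+1)^2}.
$$

The equation $u(r_0)=r_0+1$ has one positive root, and $3.39<r_0<3.40$. By (18), the dimensionless ratio $r/c(r)$ increases continuously from $0$ to $\infty$. We choose the unit of length so that $c=1$ at the point where this ratio equals $r_0$. This rescaling leaves (15)–(22) unchanged in form. It gives

$$
\tau\ge r+1\quad(r\le r_0),\qquad\tau\le r+1\quad(r\ge r_0). \tag{23}
$$

Put $G=r^2(r+1-\tau)(\tau-u)$ and $P_0=r^3-\dfrac{9r^3}{2(r+1)}$. Comparing powers of $\tau$ verifies the identity

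$$
r^2\big(\tfrac{19}2\tau-19-\tau^2\big)=G+\tau P_0'-rP_0 .
$$

Multiplying by $\rho$, integrating and using (16), we obtain

$$
\tfrac{19}{16}\sigma^4-\langle\tau^2\rangle=\tfrac{19}{16}(\sigma^2-4)^2+\int_0^\infty\rho\,G\,dr . \tag{24}
$$

It remains to show that the integral is nonnegative.

For $r\le4.1$, (19) gives

$$
(\tau-u)'\ge1-\frac r3+\frac9{(r+1)^2}+\frac9{(r+1)^3}>0,
$$

since the middle expression is decreasing and exceeds $0.04$ at $r=4.1$. Hence $\tau-u$ has the sign of $r-r_0$ there. By (23), $G\ge0$ on $[0,4.1]$.

For $r\ge4$, consider $X=\tau+r^2/6$. It is nondecreasing by (19), so $X\ge r_0+1+r_0^2/6>6.3$. Wherever $r\geq4$ and $X\ge7.6$, we have $\tau>u$ and therefore $G\ge0$. Indeed, the convex function $u+r^2/6$ is below $7.6$ at both $r=4$ and $r=6.75$, and $u<0$ for $r\ge6.75$.

On the remaining stretch $G$ can be negative, and we compare $\rho G$ with a total derivative. With $v=r-4$, let

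$$
P=-0.1+0.8v+1.9v^2+1.45v^3+0.3v^4 .
$$

All polynomial coefficients from here through (27) are exact. The polynomial $P$ increases for $v\ge0$ and vanishes at a point $r_1$ with $4.09<r_1<4.1$. If $X(r_1)\ge7.6$, then $G\ge0$ everywhere and we are done. Otherwise let $r_2>r_1$ be the first point with $X=7.6$, noting that $r_2<7$. On $[r_1,r_2]$,

$$
\max(\tau_1,0)\le\tau\le\tau_2,\qquad\tau_1=6.3-\frac{r^2}6,\quad\tau_2=7.6-\frac{r^2}6 .
$$

For $r\ge4$ we also have

$$
r^2u=\tfrac{11}2r^2-r^3+9r-\tfrac92+\frac9{2(r+1)^2}\le L\equiv55.68+5v-6.5v^2-v^3 .
$$

Together with (23), this gives

$$
G-\tau P'+rP\ge F(\tau)\equiv(r+1-\tau)(r^2\tau-L)-\tau P'+rP . \tag{25}
$$

At fixed $r$, $F$ is concave in $\tau$, so it is enough to check its sign at the ends of the allowed interval. Expansion gives

$$
36F(\tau_1)=\big(1.664-6.48v+7.5v^2\big)+v^3\big(17.44+11.7v-6v^2-v^3\big), \tag{26}
$$

$$
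36F(\tau_2)=\big(1459.92v-100.672\big)+955.2v^2+v^3\big(210.88+27.3v-6v^2-v^3\big). \tag{27}
$$

We need (26) only while $\tau_1\ge0$, that is, for $v\le v_*=\sqrt{37.8}-4<2.2$. Its first bracket has negative discriminant. Its second bracket is concave and is positive at $v=0$ and $v=2.2$. Thus $F(\tau_1)>0$.

For $v\ge v_*$ the lower end is $\tau=0$. The function $F(0)/(r+1)=rP/(r+1)-L$ is positive at $v_*$ by (26), and it increases for $v\ge1$. Thus $F(0)>0$.

In (27), each of the three terms is positive for $0.09\le v\le3$. Thus $F(\tau_2)>0$.

It follows from (25) and (16) that

$$
\int_{r_1}^{r_2}\rho\,G\,dr\ge\big[\rho\tau P\big]_{r_1}^{r_2}\ge0 .
$$

Since $G\ge0$ outside $[r_1,r_2]$, (24) proves (22), and with it (13).

If $K=\frac98$, then $G$ must vanish on $[0,r_1]$, so $\tau=r+1$ there. By (16) this means $2W=1$ on that interval. Then (17) is an equality, and $2W=1$ everywhere. Hence $\psi\propto e^{-r/2}$ and $V$ is the Coulomb potential. Conversely, the hydrogen values $\frac92$ for the polarizability and $3$ for $\langle r^2\rangle$, in atomic units, give $K=\frac98$. This completes the proof.

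We return to the nucleon, with $M=939$ MeV and $M_\Delta-M=293$ MeV, and first take point constituents. In the oscillator quark model the measured proton radius is known to require too large a polarizability (see [6], eq. (35)). In the diquark model one might hope to avoid this by changing the potential, the masses or the mixing. Suppose only that

$$
r_q=0,\qquad a\ge1,\qquad m\le M,\qquad m_t,m_s\ge1.2\,m,\qquad\gamma\ge-0.6 .
$$

The last condition covers every $g\ge0$. It also covers the values obtained from $\mu_p/\mu_n=-1.46$ with the formula of [4] for $1\le a\le2.5$. We show that then

$$
0.59\le\langle r^2\rangle_p+\langle r^2\rangle_n\le0.60\ \mathrm{fm}^2\quad\Longrightarrow\quad\bar\alpha_n+\bar\beta_n>17 . \tag{28}
$$

Only $K\ge1$ is used, so (28) does not require condition (2).

Measure $m$ in $\mathrm{fm}^{-1}$ and put $q_j=\sqrt{y_j}\,R_j$. The sum of (11) and (12) is $\frac13\sum_jw_j(2x_j^2+y_j^2)R_j$. For $0\le x\le\frac5{11}$ we have $\frac23\le2x^2+y^2\le\sqrt y$, where by convexity the second inequality need only be checked at the endpoints. Hence

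$$
\bar q\equiv\sum_jw_jq_j\ge1.77,\qquad\sum_jw_jR_j\le2.7 .
$$

From (7) and (10), using $(1.4+3a)^2\ge9(1+a^2)+1.36$, we get

$$
\bar\alpha_n\ge3.6\,m\sum_jw_j\kappa_jq_j^2,\qquad\beta_\Delta\ge\frac{10.9\,(1+0.15w_s)}{m^2}.
$$

Since $x^3/y+y^2\le y$ and $y\ge\frac6{11}$, the sum subtracted in (9) is at most

$$
\sum_jw_j\kappa_jR_j\Big(\frac{1.352\,y_j}m+0.853\Big)\le B\sum_jw_j\kappa_jq_j,\qquad B=\frac{1.352}m+1.155 .
$$

For $m\le0.45$, the first of these two estimates already gives

$$
\bar\beta_n\ge\frac{10.9}{m^2}-8.1\Big(\frac{1.352}m+0.853\Big)>22 .
$$

For $0.45\le m\le4.76$, let $h(q)=3.6mq^2-Bq$. This function is convex, is at least $-B^2/(14.4m)$, and increases for $q\ge1.77$. Therefore

$$
w_th(q_t)+3w_sh(q_s)\ge h(\bar q)+2w_sh(q_s)\ge h(1.77)-\frac{w_sB^2}{7.2m}.
$$

The last term is outweighed by the $w_s$ term of $\beta_\Delta$. This is because $(1.352+1.155m)^2\le11.7m$ holds at both ends of the range, and hence throughout it. Using $2.4/m\le1+1.44/m^2$, and then the inequality of the arithmetic and geometric means, we find

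$$
\bar\alpha_n+\bar\beta_n\ge11.27m-\frac{2.4}m-2.05+\frac{10.9}{m^2}\ge11.27m+\frac{9.46}{m^2}-3.05>17 .
$$

This proves (28). The bound lies more than four standard deviations above the Baldin value. Within these parameter ranges, the small radii found in [4] therefore cannot be repaired without spoiling the polarizabilities.

A finite constituent size removes the conflict, and (13) lets us show this for all admissible potentials at once. For $m_s\ge m_t$, the two channel radii obey

$$
\lambda^{-2}R_t\le R_s\le R_t,\qquad\lambda=\mu_s/\mu_t . \tag{29}
$$

This follows from a standard comparison argument (cf. [14]). Let $\psi_1,\psi_2$ be the ground states of $-\nabla^2+U_1$ and $-\nabla^2+U_2$, with $U_1-U_2$ nondecreasing. The Wronskian $r^2(\psi_1'\psi_2-\psi_1\psi_2')$ vanishes at $0$ and at $\infty$. Its derivative $r^2(U_1-U_2-E_1+E_2)\psi_1\psi_2$ can change sign only from negative to positive. So $\psi_1/\psi_2$ is nonincreasing and $\langle r^2\rangle_1\le\langle r^2\rangle_2$. By (2), this applies to the pairs $(2\mu_sV,\,2\mu_tV)$ and $(2\mu_t\lambda^2V(\lambda r),\,2\mu_sV)$, which gives (29).

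Now take $m=300$ MeV, $m_t=450$ MeV and $a=7$, with $g=2$ and the splitting $m_s-m_t=100$ MeV used in [4]. Any admissible shape can be rescaled, $V(r)\to k^2V(kr)$, so that (12) gives the measured neutron radius. In $\mathrm{fm}^2$ this condition reads $0.196R_t-0.00588R_s=0.3465$. Together with (29), it implies

$$
1.814\le R_t\le1.823,\qquad1.56\le R_s\le1.823 .
$$

The proton radius then requires $r_q^2\simeq0.18\,\mathrm{fm}^2$, and (6)–(10) become

$$
\begin{aligned}
\bar\alpha_p&=3.614+2.062K_tR_t^2+0.221K_sR_s^2, &\qquad \bar\beta_p&=6.094-1.882R_t-0.081R_s,\\
\bar\alpha_n&=3.221K_tR_t^2+0.213K_sR_s^2, & \bar\beta_n&=6.094-1.241R_t-0.077R_s .
\end{aligned}
$$

Inserting (13) gives Table 1. The oscillator, for which $K_j=1$ and $R_s=\lambda^{-1/2}R_t$, is listed as an explicit example.

| | Ref. [4], Richardson | All admissible potentials | Oscillator | Experiment |
|---|---|---|---|---|
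| $\bar\alpha_p$ | 7.9 | 10.9–12.2 | 11.13 | $11.5\pm0.4$ |
| $\bar\alpha_n$ | 7.7 | 11.1–12.9 | 11.33 | $11.8\pm1.1$ |
| $\bar\beta_p$ | 5.4 | 2.51–2.56 | 2.53 | $2.31\pm0.29$ |
| $\bar\beta_n$ | 6.7 | 3.69–3.73 | 3.70 | $3.7\pm1.2$ |
| $\langle r^2\rangle_p$ | 0.37 | 0.707 (input) | 0.707 (input) | $0.707$ |
| $\langle r^2\rangle_n$ | $-0.07$ | $-0.1155$ (input) | $-0.1155$ (input) | $-0.1155\pm0.0017$ |

*Table 1: Polarizabilities in $10^{-4}\,\mathrm{fm}^3$ and charge radii in $\mathrm{fm}^2$. The intervals are bounds within the model at the stated parameters.*

Each interval overlaps the experimental error bar, and the oscillator lies within all of the error bars simultaneously. This agreement is a fit. The five parameters $m$, $m_t$, $a$, $r_q$ and the scale of $V$ were chosen for six quantities, and the excited baryon masses were not fitted. The larger mixing also has a cost. The formulas of [4] now give $g_A/g_V=1.19$ and $\mu_p/\mu_n=-1.78$, against the measured $1.275$ and $-1.46$. The table therefore does not replace the dispersive and chiral determinations [1,3].

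The bounds (13) and (28) are independent of this fit. The first shows that, at given masses, mixing and channel radii, no admissible potential moves an electric polarizability by more than $1/17$ from the middle of its allowed range. The second shows that the model needs structure beyond point constituents. The pion cloud proposed in [4] is a natural source of such structure. In a calculation that includes it, (6), (7) and (13) bound the core contribution without any sum over excited states.

**References**

[1] X.-H. Cao, L.-Y. Dai and F.-K. Guo, arXiv:2610.34276.

[2] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[3] V. Lensky, J. A. McGovern and V. Pascalutsa, Eur. Phys. J. C 75, 604 (2015).

[4] H. Liebl and G. R. Goldstein, arXiv:hep-ph/9411230.

[5] S. I. Kruglov, arXiv:hep-ph/9910514.

[6] E. Biasioli, M. Traini and R. Leonardi, arXiv:nucl-th/9807055.

[7] J. G. Kirkwood, Phys. Z. 33, 57 (1932).

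[8] P. Szabó, S. Góger, J. Charry, M. R. Karimpour, D. V. Fedorov and A. Tkatchenko, Phys. Rev. Lett. 128, 070602 (2022), arXiv:2010.11809.

[9] Y. Chen and B. Klartag, arXiv:2607.23307, Theorem 1.4.

[10] J. L. Richardson, Phys. Lett. B 82, 272 (1979).

[11] B. Povh and J. Hüfner, Phys. Lett. B 245, 653 (1990).

[12] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B 146, 363 (1984); see also M. S. Ashbaugh and R. D. Benguria, Phys. Lett. A 131, 273 (1988).

[13] T. A. Courtade, M. Fathi and A. Pananjady, Ann. Inst. H. Poincaré Probab. Statist. 55, 777 (2019).

[14] C. Quigg and J. L. Rosner, Phys. Rep. 56, 167 (1979).
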